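\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\numberwithin{equation}{section}
\renewcommand{\c}{\mathbf{c}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\title{Fast rates for vector quantization without margin conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The excess distortion of an empirically optimal $k$-point quantizer is known to be $\mathcal{O}(1/n)$, for a sample of size $n$, under a margin condition or a condition on Hessian matrices. For sources that are not well clustered, these results do not describe how the loss depends on the number $n/k$ of observations per code point.

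This paper obtains the exact order of the loss without such conditions. When an arbitrary distribution on $[0,1]^d$ undergoes a small random perturbation, the expected loss is of order $k/n$ times the optimal distortion, and no algorithm does better. Unperturbed smooth sources obey different laws. For every positive Lipschitz density and $Ck\log k\le n\le k^{6/5}$, the factor $k/n$ becomes $(k/n)^{2/3}$ on the line and $(k/n)\log(n/k)$ in the plane. Finally, for fixed $k$, the best rate that holds for every individual source is shown to be $o(1/\sqrt n)$.
\end{abstract}

\section{Introduction}\label{Introduction}

A quantizer summarizes a probability distribution $P$ on $\R^d$, called the source, by $k$ code points. These form a codebook $\c=(c_1,\dots,c_k)$, and each observation is replaced with its nearest code point. The price of this replacement is the risk, or distortion,
\[
R(\c)=P\min_{j}\|x-c_j\|^2,
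\]
where $Pf$ stands for $\int f\,dP$. The same criterion underlies lossy compression and $k$-means clustering (see \cite{GL00}).

In practice $P$ is known only through an independent sample $X_1,\dots,X_n$. The usual strategy is to compute a minimizer $\hat\c_n$ of the empirical risk $\hat R_n(\c)=n^{-1}\sum_i\min_j\|X_i-c_j\|^2$. It is judged by its loss $\ell(\hat\c_n,\c^*)=R(\hat\c_n)-R(\c^*)$, where $\c^*$ minimizes $R$. For a bounded source with a density, $R(\c^*)$ is of order $k^{-2/d}$. The practical question is how large the training ratio $n/k$ must be for the loss to be a prescribed fraction of $R(\c^*)$. Experiments on the size of training sets are reported in \cite{Cohn94}, and the training distortion for growing $k$ is studied in \cite{GL02}.

Two kinds of bounds on the loss are available. The first kind holds for all bounded sources and has order $1/\sqrt n$ (see \cite{Linder94,Bartlett98,Biau08,Appert21}). By \cite{Bartlett98}, the worst-case loss of any algorithm is at least of order $k^{-2/d}\sqrt{k/n}$, and the rate $1/\sqrt n$ persists over continuous densities \cite{Antos05}.

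The second kind has order $1/n$ and requires assumptions. Such rates were obtained for finitely supported sources in \cite{Antos04}. They were obtained under Pollard's condition \cite{Pollard82} on the Hessian of $R$ in \cite{Chou94}, \cite{Antos04} (up to a logarithm) and \cite{Levrard12}, with unspecified constants. Levrard \cite{Levrard13,Levrard15} made the constant explicit under a margin condition, which asks that very little mass lie near the boundaries of the optimal cells. This condition fails for any density bounded from below on a cube once $k$ is large. When it does hold, the scaling of the parameters suggested in \cite{Levrard15} gives a bound of order $k^{3+4/d}/n$.

Hence it remains to know whether fast rates are special to well-clustered sources, and what their true dependence on $k$ is. This paper gives three answers.

First, fast rates are typical. Starting from any distribution on $[0,1]^d$ and perturbing it slightly at random, in the spirit of smoothed analysis \cite{Spielman04}, one gets
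\[
\E\ell(\hat\c_n,\c^*)\asymp k^{-2/d}\,\frac kn ,
\]
and the lower bound holds for every algorithm. Nothing is assumed about optimal codebooks.

Second, the order of the loss is found for every positive Lipschitz density in dimensions one and two, with no perturbation. In the range $Ck\log k\le n\le k^{6/5}$,
\[
\E\ell(\hat\c_n,\c^*)\asymp k^{-2}\Big(\frac kn\Big)^{2/3}\quad(d=1),
\qquad
\E\ell(\hat\c_n,\c^*)\asymp \frac{\log(n/k)}{n}\quad(d=2).
\]
Thus smooth sources are harder for $k$-means than randomly roughened ones.

Third, the rate $1/n$ cannot hold for all sources, even with a constant depending on the source. The optimal individual rate is $o(1/\sqrt n)$.

Section \ref{Notation} introduces the perturbation model and the inequality that takes the place of a margin condition. Section \ref{Results} states the results. They are proved in Section \ref{Proofs}, apart from three lemmas on smooth densities, which are established in Section \ref{Technical}.

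\section{Notation and Definitions}\label{Notation}

Throughout, $k\ge2$ and sources are supported in $K=[0,1]^d$. Projecting code points onto $K$ cannot increase the risk, so codebooks are taken in $K^k$. An empirically designed codebook is any measurable function of the sample with values in $K^k$, and $\hat\c_n$ is any one that minimizes $\hat R_n$. The empirical distribution is $P_n$. For $x\in K$, $\B(x,r)$ is the intersection of $K$ with the closed ball of center $x$ and radius $r$. The Lebesgue measure of $A$ is $|A|$. Set
\[
a=k^{-1/d},\qquad d_\c(x)=\min_j\|x-c_j\|,\qquad \gamma_\c=d_\c^2 .
\]
We write $u\lesssim v$ for $u\le Cv$, and $u\asymp v$ for $u\lesssim v\lesssim u$. The letters $C$ and $b$ denote large and small positive constants. The parameters on which they may depend are given in each statement, and never include $k$ or $n$, except in Proposition \ref{individual}.

The Voronoi cell of $c_i$ is $V_i(\c)=\{x\in K:\|x-c_i\|=d_\c(x)\}$. A Voronoi partition is a measurable partition $(W_i)$ of $K$ with $W_i\subset V_i(\c)$. If $\c$ is optimal for $P$, it satisfies the centroid condition $P((x-c_i)\one_{W_i})=0$. If moreover the support of $P$ has at least $k$ points, then $P(V_i(\c)\cap V_j(\c))=0$ for $i\ne j$ (Theorems 4.1 and 4.2 in \cite{GL00}).

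We use the Sudakov--Fernique inequality in the following form (Theorem 2.2.3 in \cite{Adler07}). If $Y$ and $Y'$ are bounded Gaussian processes with the same mean function, and the increments of $Y$ have smaller variances than those of $Y'$, then $\E\sup Y\le\E\sup Y'$.

\begin{Def}[Spread distribution]\label{spread}
A distribution $\mu$ on $K$ is $\Lambda$-spread if $\mu\ge f\,dx$ for a function $f$ such that, for all $y\in K$ and $0<r\le a$,
\[
\Lambda f(y)\ge 1\qquad\text{and}\qquad \Lambda f(y)\ge\frac{\mu(\B(y,r))}{a\,r^{d-1}} .
\]
\end{Def}

This condition does not involve optimal codebooks, and it allows atoms and other singular parts.

\medskip
\textbf{Example 1} (Bounded densities). A density with values in $[1/L,L]$ is $2^dL$-spread, for every $k$.

\medskip
\textbf{Example 2} (Arbitrary sources, rarely corrupted). Let $X$ have any distribution $P_0$ on $K$, and let $0<\alpha\le1/2$. With probability $1-2\alpha$, keep $X$. With probability $\alpha$, replace it with a uniform point of $K$. With probability $\alpha$, move it by $aT$ in a uniform direction, where $T$ is a standard Cauchy variable, the move being cancelled if it leaves $K$. The resulting distribution $\mu$ is $(C_d/\alpha)$-spread.

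Indeed, Definition \ref{spread} is stable under mixtures, so we may take $P_0=\delta_z$. Then $\mu$ is the sum of an atom at $z$ and of the density
\[
f(y)=\alpha+\alpha b_d\,a^{-1}\|y-z\|^{1-d}\big(1+\|y-z\|^2/a^2\big)^{-1}.
\]
If $\|y-z\|\le 2r$, then $f(y)\gtrsim\alpha/(ar^{d-1})$, while $\mu(\B(y,r))\le1$. Otherwise $\B(y,r)$ misses the atom and $f\lesssim f(y)$ on it, so that $\mu(\B(y,r))\lesssim r^df(y)\le ar^{d-1}f(y)$.

\medskip
For $j\ge0$, let $\mathcal D_j$ be the partition of $K$ into congruent cubes of side $2^{-j}/\lceil k^{1/d}\rceil\asymp2^{-j}a$.

\begin{Def}[Random reweighting]\label{reweighting}
Let $0<\sigma\le1/4$, and let the $\xi_A$ be independent and uniform on $[-1,1]$. The $\sigma$-reweighting of $\mu$ is the random distribution
\[
P=\frac{w_\xi\,\mu}{\mu(w_\xi)},\qquad w_\xi=1+\sigma\sum_{j\ge0}2^{-j}\sum_{A\in\mathcal D_j}\xi_A\one_A .
\]
\end{Def}

The field $w_\xi$ depends neither on $\mu$ nor on $n$. It satisfies $|w_\xi-1|\le2\sigma$, so that $\mu/3\le P\le3\mu$. If $\mu$ is spread, a comparison of volumes shows that $R(\c^*)\asymp k^{-2/d}$.

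To treat $P$ and $P_n$ together, call a distribution $\nu$ on $K$ \emph{faithful} if, for all $x\in K$ and $r>0$,
\[
\tfrac16\,\mu(\B(x,r))-\eta/k\le\nu(\B(x,r))\le6\,\mu(\B(x,r))+\eta/k .
\]
Here $\eta\in(0,1]$ is a constant depending on $d$ and $\Lambda$, fixed in Lemma \ref{geometry}. The following proposition is the basis of the risk bound.

\begin{prop}\label{domination}
Let $\mu$ be $\Lambda$-spread. There are a set $\CC$ of codebooks and families $\mathcal A_j\subset\mathcal D_j$ such that the following holds for every faithful $\nu$, with constants depending only on $d$ and $\Lambda$.
\begin{itemize}
\item[$i)$] Every optimal codebook for $\nu$ belongs to $\CC$.
\item[$ii)$] If $A\in\mathcal A_j$ and $\c\in\CC$, then $\mu(A)\gtrsim2^j/k$, and $\gamma_\c\lesssim4^{-j}a^2$ on $A$.
\item[$iii)$] If $\c,\c'\in\CC$ and $h=\gamma_\c-\gamma_{\c'}$, then
\[
\nu(h^2)\lesssim\frac1k\sum_{j\ge0}(1+j)4^j\sum_{A\in\mathcal A_j}\Big(\frac{\mu(h\one_A)}{\mu(A)}\Big)^2 .
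\]
\end{itemize}
\end{prop}

A margin condition bounds the variance of $h$ by its mean, when $\c'$ is a nearest optimal codebook. Part $iii)$ bounds it by $\mathcal O(k)$ local means. These are the quantities on which the reweighting acts.

\section{Results}\label{Results}

\subsection{Risk bound}

In the next two statements the source $P$ is drawn first, and the sample is then drawn from $P$. The loss is computed for $P$, and $\E$ averages over both steps.

\begin{thm}\label{mainresult}
Let $P$ be the $\sigma$-reweighting of a $\Lambda$-spread distribution. There is a constant $C=C(d,\Lambda)$ such that, for $n\ge Ck\log k$,
\[
\E\ell(\hat\c_n,\c^*)\le\E\big(R(\hat\c_n)-\hat R_n(\hat\c_n)\big)\le\frac C\sigma\,\frac{k^{1-2/d}}{n}.
\]
\end{thm}

By Example 2, one random mechanism turns every distribution $P_0$ on $K$ into a source within total variation distance $2\alpha+2\sigma$ of $P_0$, whose expected loss is at most $C(d,\alpha)k^{1-2/d}/(\sigma n)$. The bound is uniform in $P_0$. It involves neither the number of optimal codebooks, nor the weights of their cells, nor the gap between global and local minima.

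The theorem also shows how rare the sources behind the minimax bounds of \cite{Bartlett98,Antos05} are. By Markov's inequality, the conditional expected loss given $P$ exceeds $k^{-2/d}\sqrt{k/n}$ with probability at most $C\sigma^{-1}\sqrt{k/n}$.

The proof dominates the sampling noise by a small additional reweighting, whose effect is of second order because the source is already random. The second step is the smoothing argument behind follow-the-perturbed-leader strategies (see \cite{Abernethy14}). The first uses an offset process, as in \cite{Liang15}, and a Gaussian comparison, a tool applied to quantization in \cite{Levrard15}.

\subsection{Lower bounds}

The dependence on $k$ and $n$ in Theorem \ref{mainresult} is exact, for every spread distribution.

\begin{prop}\label{bayes}
Let $P$ be the $\sigma$-reweighting of a $\Lambda$-spread distribution $\mu$. There is $b=b(d,\Lambda)>0$ such that, for $n\ge k/\sigma^2$, every empirically designed codebook $\tilde\c_n$ satisfies
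\[
\E\ell(\tilde\c_n,\c^*)\ge b\,\frac{k^{1-2/d}}n .
\]
The codebook $\tilde\c_n$ may depend on $\mu$ and $\sigma$.
\end{prop}

The next result shows that exceptional sources exist even when constants may depend on the source. Let $\mathcal P$ be the complete metric space of probability densities on $K$, with the $L_1$ distance.

\begin{prop}\label{individual}
Fix $k\ge2$ and $d\ge1$.
\begin{itemize}
\item[$i)$] For every distribution $P$ on $K$, $\sqrt n\,\E\ell(\hat\c_n,\c^*)\to0$.
\item[$ii)$] Let $(\tilde\c_n)$ be empirically designed codebooks, and let $r_n>0$ tend to $0$. For all sources in a dense $G_\delta$ subset of $\mathcal P$,
\[
\limsup_{n\to\infty}\frac{\sqrt n\,\E\ell(\tilde\c_n,\c^*)}{r_n}=\infty .
\]
\end{itemize}
\end{prop}

Unlike in \cite{Bartlett98,Antos05}, the source in $ii)$ does not change with $n$. Thus the individual rates of \cite{Antos04,Levrard12} do not extend to all bounded sources, for any algorithm. The rate $o(1/\sqrt n)$ also appears in agnostic classification \cite{Hanneke26}.

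\subsection{Smooth densities on the line and in the plane}

We now turn to fixed sources. Write $\beta=n/k$, and
\[
\varphi_1(\beta)=\beta^{-2/3},\qquad\varphi_2(\beta)=\frac{\log\beta}{\beta}.
\]

\begin{thm}\label{smooth}
Let $d\in\{1,2\}$, and let $P$ have a positive Lipschitz density $f$ on $K$. For $Ck\log k\le n\le k^{6/5}$,
\[
\E\ell(\hat\c_n,\c^*)\asymp R(\c^*)-\E\hat R_n(\hat\c_n)\asymp k^{-2/d}\varphi_d(n/k).
\]
All constants depend only on the minimum and the Lipschitz constant of $f$.
\end{thm}

Neither uniqueness of $\c^*$ nor Pollard's condition is assumed. Within the stated range, a relative loss $\varepsilon$ takes about $\varepsilon^{-3/2}$ observations per code point on the line, and $\varepsilon^{-1}\log(1/\varepsilon)$ in the plane. Since $\beta\varphi_d(\beta)\to\infty$, the reweighting cannot be removed from Theorem \ref{mainresult}, even for the uniform distribution.

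The exponents can be guessed from Larkin's argument for elastic media with impurities \cite{Larkin70}. Take the distortion of one cell as the unit. Displacing a block of $L^d$ code points smoothly, by about one cell width, costs $L^{d-2}$ and changes the sampling noise by $\sqrt{L^d/\beta}$. These balance at $L=\beta^{1/(4-d)}$, which gives a relative loss $L^{-2}$. In the plane every smaller dyadic scale contributes as much, and a logarithm appears, as in optimal matching \cite{AKT84}. A proof must in addition control codebooks that are not deformations of a lattice. We do this through the stability of Fejes T\'oth's hexagon theorem (see \cite{FT01,Bourne14}) and the rigidity estimate of \cite{FJM02}, which was used for crystallization in \cite{Theil06}.

Theorem \ref{smooth} is a statement about $k$-means, and it shows that $k$-means is not optimal for these sources. A histogram $\hat f$ achieves $\|\hat f/f-1\|_\infty\lesssim(\log n/n)^{1/(d+2)}$ with high probability. An optimal codebook for $\hat f$ then has a relative loss of at most that order, which is $o(k/n)$ in the above range.

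We have not tried to optimize the exponent $6/5$, or the dependence on $\sigma$ in Theorem \ref{mainresult}. Unperturbed smooth densities in dimension $d\ge3$ are left open. The method would need the local structure of optimal codebooks, which is the subject of Gersho's conjecture \cite{Gersho79}.

\section{Proofs}\label{Proofs}

\subsection{Proof of Proposition \ref{domination}}

Let $\Delta=a^2/k=a^{d+2}$. Since $\mu(\B(x,r))\gtrsim r^d$ for $r\le\sqrt d$, there is $b_0>0$ such that the local scale
\[
\rho(x)=\min\{r>0:\ r^2\mu(\B(x,r))\ge b_0\Delta\}
\]
satisfies $0<\rho\le a/2$ on $K$. The function $\rho$ is $1$-Lipschitz. The next lemma says that optimal codebooks have spacing $\rho$. Its proof exchanges one code point for another, a device also used in \cite{Gruber04,GLP12}.

\begin{lem}\label{geometry}
If $\eta$ is small enough, every optimal codebook $\c$ of a faithful distribution satisfies, for $x\in K$ and $i\ne j$,
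\begin{gather}
d_\c(x)\lesssim\rho(x),\qquad d_\c(x)^2\,\mu\big(\B(x,d_\c(x)/4)\big)\lesssim\Delta,\label{cover}\\
\|c_i-c_j\|\gtrsim\rho(c_i).\label{separate}
\end{gather}
Moreover, for any codebook satisfying \eqref{cover} and any faithful $\nu$,
\begin{equation}\label{cells}
\nu(V_i(\c))\lesssim\frac{\Delta}{\rho(c_i)^2},\qquad\int_{V_i(\c)}\|x-c_i\|^2d\nu\lesssim\Delta\log\frac{a}{\rho(c_i)} .
\end{equation}
\end{lem}

\begin{proof}
We begin with \eqref{cells}. Write $\rho=\rho(c_i)$, and note that $1/k\lesssim\Delta/r^2$ whenever $r\lesssim a$. By the definition of $\rho$ and faithfulness, $\nu(\B(c_i,\rho/2))\lesssim\Delta/\rho^2$. The rest of $V_i(\c)$ is covered by the shells $V_i(\c)\cap\{r\le\|x-c_i\|\le2r\}$, where $r=2^l\rho/2\lesssim a$ and $l\ge0$. Each shell is covered by $\mathcal O(1)$ balls of radius $r/4$ centered in it. By \eqref{cover}, its $\nu$-measure is therefore $\mathcal O(\Delta/r^2)$. Summing over $l$ gives \eqref{cells}.

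Now let $\c$ be optimal for a faithful $\nu$. Adding a point $x$ to $\c$, or to a nonempty subset of $\c$, lowers the $\nu$-risk by at least
\[
g(x)=\tfrac12d_\c(x)^2\,\nu\big(\B(x,d_\c(x)/4)\big).
\]
Let $(W_i)$ be a Voronoi partition, and let $s_i=\min_{j\ne i}\|c_i-c_j\|$. By the centroid condition, removing $c_i$ raises the risk by at most $\nu(W_i)s_i^2$. Optimality thus gives
\begin{equation}\label{exchange}
g(x)\le\nu(W_i)s_i^2\qquad\text{for all $x$ and $i$.}
\end{equation}
More than $k/2$ indices have $\nu(W_i)\le2/k$, and two of the corresponding code points are at distance $\mathcal O(a)$. Hence $g\lesssim\Delta$.

By a comparison of volumes, $\max_Kd_\c\ge4b_1a$ for some $b_1=b_1(d)$. Fix $\eta$ so small that faithfulness implies $\nu(\B(x,r))\gtrsim r^d$ for $b_1a\le r\le\sqrt d$. Then $\sup g\gtrsim\Delta$, and $g\lesssim\Delta$ forces $d_\c\lesssim a$. Faithfulness now gives the second part of \eqref{cover}. If $d_\c(x)\ge4\rho(x)$, the ball in that inequality has $\mu$-measure at least $b_0\Delta/\rho(x)^2$, and the first part follows. Finally, \eqref{exchange} and \eqref{cells} give $\Delta\lesssim\Delta s_i^2/\rho(c_i)^2$, which is \eqref{separate}.
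\end{proof}

Let $\CC$ be the set of codebooks that satisfy \eqref{cover} and \eqref{separate} with the constants just obtained. Then $i)$ holds. Let $\mathcal A_j$ consist of the cubes $A\in\mathcal D_j$ such that $A\subset\B(y,\rho(y))$ for some $y$ with $\rho(y)\le C_12^{-j}a$, where $C_1$ is chosen below. For such a pair, $\rho(y)\asymp2^{-j}a$. If $x\in A$, then $\rho(x)\le2\rho(y)$, so that $\gamma_\c(x)\lesssim4^{-j}a^2$. Also $\B(x,2\rho(y))\supset\B(y,\rho(y))$, so Definition \ref{spread} gives $f(x)\gtrsim\Delta/(a\rho(y)^{d+1})$. Hence $\mu(A)\gtrsim\Delta/(a\rho(y))\asymp2^j/k$, which proves $ii)$.

For $iii)$, by symmetry it suffices to bound $\nu(h_+^2)$. Fix $i$, and set $y=c_i'$ and $\rho=\rho(y)$. Let $z$ be a point of $\c$ nearest to $y$, and let $s=\|y-z\|\lesssim\rho$. On $V_i(\c')$ we have $h(x)\le s^2+2s\|x-y\|$. By \eqref{cells},
\begin{equation}\label{noise}
\int_{V_i(\c')}h_+^2\,d\nu\lesssim s^2\Delta\log(a/\rho).
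\end{equation}
By \eqref{separate}, there is $b_2\in(0,1/2]$ such that, for every codebook of $\CC$, the ball $\B(c_l,4b_2\rho(c_l))$ meets no cell but that of $c_l$. We claim that $\B(y,b_2\rho)$ contains a ball of radius $\gtrsim\rho$ on which $h$ has constant sign and $|h|\gtrsim s\rho$.
\begin{itemize}
\item If $s\ge b_2\rho$, then $d_\c\ge3s/4$ and $d_{\c'}\le s/4$ on $\B(y,b_2\rho/4)$. Hence $h\ge s^2/2$ there.
\item If $s<b_2\rho$, then $\rho(z)\ge\rho/2$ and $\B(y,b_2\rho)\subset\B(z,4b_2\rho(z))$. On $\B(y,b_2\rho)$, the function $h(x)=\|x-z\|^2-\|x-y\|^2$ is therefore affine, with gradient of norm $2s$. This set contains a full Euclidean ball of radius $r\gtrsim\rho$. On one of the two balls of radius $r/4$ that touch it internally in the direction of the gradient, $h$ has constant sign and $|h|\ge sr$.
\end{itemize}
If $C_1$ is large enough, the ball just found contains a cube $A\in\mathcal A_j$ with $2^{-j}a\asymp\rho$. The right-hand side of \eqref{noise} is then at most a constant times
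\[
\frac{(1+j)4^j}{k}\Big(\frac{\mu(h\one_A)}{\mu(A)}\Big)^2 .
\]
Different indices $i$ give disjoint cubes. Summing over $i$ proves $iii)$.

\subsection{Proof of Theorem \ref{mainresult}}

Fix $\xi$ for the moment. The source $P$ is faithful, so $\c^*\in\CC$. The relative Vapnik--Chervonenkis inequalities (Theorem 5.1 in \cite{BBL05}) state that, outside an event of probability $8(2n+1)^{d+1}e^{-nt^2/4}$, all balls $B$ satisfy $P(B)-P_n(B)\le t\sqrt{P(B)}$ and $P_n(B)-P(B)\le t\sqrt{P_n(B)}$. Taking $t^2=\eta/k$ shows that, for $n\ge Ck\log k$,
\begin{equation}\label{faithful}
\mathbb P(P_n\text{ is not faithful})\le n^{-10}.
\end{equation}
Since $n^{-10}\le k^{1-2/d}/n$, this event will be negligible.

Let $Y=(P-P_n)(\gamma_{\hat\c_n}-\gamma_{\c^*})$. Then $Y\ge\ell(\hat\c_n,\c^*)$ and $\E Y=\E(R(\hat\c_n)-\hat R_n(\hat\c_n))$, which gives the first inequality. When $P_n$ is faithful, $\hat\c_n\in\CC$, and so
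\[
Y\le2Y-\ell(\hat\c_n,\c^*)\le\sup_{\c\in\CC}\big[2(P-P_n)(\gamma_\c-\gamma_{\c^*})-\ell(\c,\c^*)\big].
\]
Introduce an independent copy of the sample and random signs, and give half of the term $\ell(\c,\c^*)$ to each sample. By Jensen's inequality the signs may be replaced with $\sqrt{\pi/2}$ times standard Gaussian variables $g_i$. This yields
\begin{equation}\label{offset}
\E(Y\mid\xi)\le\E\Big(\sup_{\c\in\CC}\Big[\frac{\sqrt{8\pi}}n\sum_{i=1}^ng_i(\gamma_\c-\gamma_{\c^*})(X_i)-\ell(\c,\c^*)\Big]\ \Big|\ \xi\Big)+Cn^{-10}.
\end{equation}

For $A\in\mathcal A_j$, let $\zeta_A$ be a centered Gaussian variable with variance
\[
\tau_A^2=\frac{C_2(1+j)16^j}{nk\,\sigma^2\mu(A)^2},
\]
these variables being independent of each other and of $\xi$. Set $\zeta_A=0$ for the other cubes. By Proposition \ref{domination} $ii)$, $\mathcal A_j$ has $\mathcal O(k2^{-j})$ elements, so only finitely many $\zeta_A$ are nonzero. Consider the process
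\[
\c\longmapsto-\frac{\sigma}{\mu(w_\xi)}\sum_j2^{-j}\sum_{A\in\mathcal A_j}\zeta_A\,\mu(\gamma_\c\one_A)-\ell(\c,\c^*).
\]
Given a faithful sample, the process in \eqref{offset} has the same mean. By Proposition \ref{domination} $iii)$ it has smaller increments, if $C_2$ is large enough. The supremum of the new process equals $(F(\xi+\zeta)-F(\xi))/\mu(w_\xi)$, where
\[
F(\xi)=-\inf_{\c\in\CC}\mu(w_\xi\gamma_\c)
\]
is a convex function of bounded real arrays. In particular $\E_\zeta F(\xi+\zeta)\ge F(\xi)$. The Sudakov--Fernique inequality and $\mu(w_\xi)\ge1/2$ give
\begin{equation}\label{smoothing}
\E Y\le2\,\E\big(F(\xi+\zeta)-F(\xi)\big)+Cn^{-10}.
\end{equation}

It remains to use the randomness of $\xi$. If $\phi$ is $\lambda$-Lipschitz on $\R$, the function $t\mapsto\E\phi(\xi_A+t)$ has derivative $(\phi(t+1)-\phi(t-1))/2$, which is again $\lambda$-Lipschitz. Taylor's formula gives
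\[
\E\phi(\xi_A+\zeta_A)-\E\phi(\xi_A)\le\lambda\tau_A^2/2.
\]
For $A\in\mathcal A_j$, Proposition \ref{domination} $ii)$ shows that $F$ is Lipschitz in $\xi_A$ with constant $\lambda_A\lesssim\sigma8^{-j}a^2\mu(A)$, and that
\[
\lambda_A\tau_A^2\lesssim\frac{(1+j)2^ja^2}{nk\,\sigma\mu(A)}\lesssim\frac{(1+j)a^2}{n\sigma}.
\]
Adding the $\zeta_A$ one at a time, we obtain
\[
\E\big(F(\xi+\zeta)-F(\xi)\big)\lesssim\sum_{j\ge0}k2^{-j}\,\frac{(1+j)a^2}{n\sigma}\lesssim\frac{k^{1-2/d}}{n\sigma}.
\]
With \eqref{smoothing}, this proves the theorem.

\subsection{Proof of Proposition \ref{bayes}}

Only the $N$ cubes of $\mathcal D_4$ are used. Note that $16^dk\le N\lesssim k$. Let $q\ge1$ be an integer, and cut $[-1,1]$ into $q$ equal intervals. For $A\in\mathcal D_4$ we may write $\xi_A=\xi_A'+\epsilon_A/(2q)$, where $\xi'_A$ is uniform on the union of the middle halves of these intervals and $\epsilon_A$ is an independent uniform sign. Condition on everything but the signs. The source $P_\epsilon$ then has weight
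\[
w=w'+t\sum_{A\in\mathcal D_4}\epsilon_A\one_A,\qquad t=\frac{\sigma}{32q},\qquad \frac12\le w'\le\frac32.
\]
Let $\ell_\epsilon(\c)$ be its loss, and let $\lambda=k/(ta)^2$. We claim that, for some $b_3>0$ independent of $t$, every fixed codebook satisfies
\begin{equation}\label{smallball}
\E_\epsilon\exp(-\lambda\ell_\epsilon(\c))\le e^{-b_3k}.
\end{equation}

The optimal risk is $\mathcal O(a^2)$. Hence, if $\mu\gamma_\c\ge C_3a^2$ with $C_3$ large, then $\ell_\epsilon(\c)\ge a^2$ and \eqref{smallball} holds. Suppose that $\mu\gamma_\c<C_3a^2$. Call $A\in\mathcal D_4$ good if its distance to $\c$ is at least its side and at most $C_4a$. At most $4^dk\le N/4$ cubes are too close. Since $\mu(A)\ge1/(\Lambda N)$, at most $N/4$ are too far, for $C_4$ large. The good cubes thus have total volume at least $1/2$.

Let $(W_i)$ be a Voronoi partition. A good cube that meets $W_i$ lies within $\mathcal O(a)$ of $c_i$, so $W_i$ meets at most $C_5$ good cubes. Consider the nonempty pieces $W_i\cap A$ with $A$ good. There are at most $C_5k$ of them, each of volume at most $1/k$. Discard those of volume less than $1/(8C_5k)$, and those for which $\mu(W_i)>8C_5/k$. Each operation removes volume at most $1/8$, so the remaining pieces meet at least $N/4$ cubes. Choosing greedily, we find remaining pieces $W_{i_l}\cap A_l$, for $1\le l\le L$ with $L\ge N/(4C_5)$, such that $A_l$ meets none of $W_{i_1},\dots,W_{i_{l-1}}$.

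Let $v_l=\mu(w\,(x-c_{i_l})\one_{W_{i_l}})$. Moving each $c_{i_l}$ to the centroid of its cell shows that
\[
\ell_\epsilon(\c)\ge\sum_l\frac{\|P_\epsilon((x-c_{i_l})\one_{W_{i_l}})\|^2}{P_\epsilon(W_{i_l})}\gtrsim k\sum_l\|v_l\|^2 .
\]
Reveal the signs of the unselected cubes first, and then $\epsilon_{A_1},\dots,\epsilon_{A_L}$ in this order. The vector $v_l$ is known once $\epsilon_{A_l}$ is revealed. Flipping this sign changes $v_l$ by $2t\mu((x-c_{i_l})\one_{W_{i_l}\cap A_l})$. This has norm $\gtrsim ta/k$, because the barycenter of the piece lies in the closure of $A_l$. Hence $\lambda k\|v_l\|^2\gtrsim1$ with conditional probability at least $1/2$. The left-hand side of \eqref{smallball} is therefore at most $((1+e^{-b})/2)^L$, which proves the claim.

Let $P'$ be the source with weight $w'$. Then $|dP_\epsilon/dP'-1|\lesssim t$, so the Kullback--Leibler divergence of $P_\epsilon$ from $P'$ is $\mathcal O(t^2)$. Apply the entropy inequality $\E_\pi U\le\mathrm{KL}(\pi,\pi')+\log\E_{\pi'}e^U$ to $U=-\lambda\ell_\epsilon(\tilde\c_n)$. Here $\pi$ is the joint law of the signs and the sample, while under $\pi'$ the sample has law $P'^{\otimes n}$ and is independent of the signs. By \eqref{smallball},
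\[
\lambda\,\E\ell_\epsilon(\tilde\c_n)\ge b_3k-Cnt^2 .
\]
Take $q=\lceil C_6\sigma\sqrt{n/k}\rceil$, with $C_6$ so large that $Cnt^2\le b_3k/2$. As $n\ge k/\sigma^2$, we have $t^2\asymp k/n$. Hence $\E\ell_\epsilon(\tilde\c_n)\gtrsim t^2a^2\asymp k^{1-2/d}/n$.

\subsection{Proof of Proposition \ref{individual}}

In this subsection constants may depend on $k$.

\emph{Proof of $i)$.} Let $\mathcal M$ be the set of optimal codebooks, and fix $0<r<1/2$. By compactness, the loss is bounded away from zero outside the $r$-neighborhood of $\mathcal M$. Hoeffding's inequality on a finite net shows that $\hat\c_n$ leaves this neighborhood with exponentially small probability. When it does not,
\[
\ell(\hat\c_n,\c^*)\le\sup_{\|\c-\c'\|\le r}(P-P_n)(\gamma_\c-\gamma_{\c'}).
\]
Since $\|\gamma_\c-\gamma_{\c'}\|_\infty\lesssim\|\c-\c'\|$, Dudley's entropy bound shows that this supremum has expectation $\mathcal O(r\sqrt{\log(1/r)/n})$. Let $n\to\infty$, and then $r\to0$.

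\emph{Proof of $ii)$.} For each $n$ the expected loss is continuous on $\mathcal P$. Thus
\[
\mathcal F_N=\{P\in\mathcal P:\ \E\ell(\tilde\c_n,\c^*)\le Nr_n/\sqrt n\ \text{ for all }n\}
\]
is closed. By Baire's theorem it suffices to show that it contains no nonempty open set $U$.

We first show that any such $U$ contains a positive density with two optimal codebooks that differ as sets. Suppose not. Take $P\in U$ with positive density and optimal codebook $\c^*$, and let $B=\min_{i\ne j}\|c_i^*-c_j^*\|$. For $z$ in the segment $[c_1^*,c_2^*]$, let $P_{z,r}$ be the mixture of $P$ and of the uniform distribution on $\B(z,r)$, with weights $1-\alpha$ and $\alpha$. Fix $\alpha$ so small that, for all $z$ and $r$, $P_{z,r}\in U$ and its optimal codebook $\c(z,r)$ is within $B/10$ of $\c^*$ after relabeling. By uniqueness and compactness, $\c(z,r)$ is continuous in $z$.

For $z=c_1^*$, the point $z$ lies only in the first cell of $\c(z,r)$. For $z=c_2^*$, it lies only in the second. Hence some $z_r$ lies in two cells of $\c(z_r,r)$. Letting $r\to0$ along a subsequence gives an optimal codebook for $(1-\alpha)P+\alpha\delta_z$, for some $z$, such that the atom $z$ lies in two cells. This is impossible, as recalled in Section \ref{Notation}.

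So let $P\in U$ have a positive density and two such optimal codebooks $\c$ and $\c'$. Then $h=\gamma_\c-\gamma_{\c'}$ satisfies $Ph=0$ and $Ph^2>0$. Let $P_\pm=(1\pm th)P$, with risks $R_\pm$. For every codebook $R_++R_-=2R\ge2R(\c)$, whereas
\[
R_+(\c')+R_-(\c)=2R(\c)-tPh^2 .
\]
The two losses of any codebook thus add up to at least $tPh^2$. For $t=b/\sqrt n$ with $b$ small, the laws $P_\pm^{\otimes n}$ are within $1/2$ in total variation. One of the two expected losses is then at least $tPh^2/4$. For large $n$, both $P_\pm$ lie in $U$ and this bound exceeds $Nr_n/\sqrt n$. Hence $U\not\subset\mathcal F_N$.

\subsection{Proof of Theorem \ref{smooth}}\label{proofsmooth}

By increasing $C$ in the statement, we may assume that $k$ and $\beta$ are as large as needed. Write $\varphi=\varphi_d(\beta)$, and note that $\varphi\ge k^{-1/5}$. Lemma \ref{geometry} and \eqref{faithful} apply with $\mu=P$, and $\rho\asymp a$ because $f$ is bounded.

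From here to the end of the paper, space is dilated by the factor $1/a$. The domain becomes $\Omega=[0,k^{1/d}]^d$, and we set
\[
\bar f(x)=f(ax),\qquad m=\bar f\,dx,\qquad\nu=\frac1\beta\sum_{i=1}^n\delta_{X_i/a},\qquad\mathcal E(\c)=m\gamma_\c .
\]
Thus $\E\nu=m$, and $\mathcal E$ is $k/a^2$ times the original risk. Its minimum is denoted by $\mathcal E^*$. A codebook of $\CC$ satisfies $d_\c\lesssim1$ on $\Omega$, and its points are at mutual distances $\gtrsim1$. For a faithful sample, every unit ball has $\nu$-measure $\mathcal O(1)$.

For $V\subset\R^d$, let $M(V)=\int_V\|x\|^2dx$. An \emph{ideal cell} is the interval $[-1/2,1/2]$ if $d=1$, and any regular hexagon of area $1$ centered at $0$ if $d=2$. Let $G$ be its moment $M$. Define the ideal cell volume $v$ and the ideal risk $\mathcal E_0$ by
\[
v=(\theta/\bar f)^{d/(d+2)},\qquad\mathcal E_0=G\int_\Omega\bar f\,v^{2/d}dx=G\theta k,
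\]
where $\theta\asymp1$ is chosen so that $\int_\Omega dx/v=k$. Both $\bar f$ and $v$ are of order $1$, with Lipschitz constants $\mathcal O(a)$.

For $\c\in\CC$, let $\tilde V_i=(V_i(\c)-c_i)/v(c_i)^{1/d}$. The \emph{defect} $D_i$ equals $1$ if $V_i(\c)$ touches $\partial\Omega$, or if $d=2$ and $V_i(\c)$ is not a hexagon. Otherwise $D_i$ is the minimum of $1$ and of the least sum of squared distances between the vertices of $\tilde V_i$ and those of an ideal cell, matched in order. Set $D(\c)=\sum_iD_i$.

The proof rests on three lemmas. The first states that defects cost distortion. The second gives a codebook that fits the sample well. The third states that codebooks with few defects cannot fit it much better.

\begin{lem}\label{stability}
For all $\c\in\CC$, $\mathcal E(\c)\ge\mathcal E_0+bD(\c)-C\sqrt k$.
\end{lem}

\begin{lem}\label{gain}
One has $\mathcal E^*\le\mathcal E_0+Ck^{3/4}$ and $\E\,\nu\gamma_{\hat\c_n}\le\mathcal E_0-bk\varphi$.
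\end{lem}

\begin{lem}\label{fluctuation}
Let $\omega(\varepsilon)=\varepsilon^{1/4}$ if $d=1$, and $\omega(\varepsilon)=\sqrt{\varepsilon\log(3/\varepsilon)}$ if $d=2$. Let $k^{-1/4}\le\varepsilon\le1$. Every empirically designed $\tilde\c\in\CC$ with $\E D(\tilde\c)\le\varepsilon k$ satisfies
\[
\E|(\nu-m)\gamma_{\tilde\c}|\lesssim k\,\omega(\varepsilon)/\sqrt\beta .
\]
\end{lem}

Let $x=(\E\mathcal E(\hat\c_n)-\mathcal E^*)/k$ and $y=(\mathcal E^*-\E\,\nu\gamma_{\hat\c_n})/k$. The theorem asserts that $x\asymp y\asymp\varphi$. Since $\c^*\in\CC$, Lemmas \ref{stability} and \ref{gain} give $y\gtrsim\varphi$.

Let $\tilde\c$ equal $\hat\c_n$ if the sample is faithful, and $\c^*$ otherwise. By \eqref{faithful}, replacing $\hat\c_n$ with $\tilde\c$ changes $x$ and $y$ by $\mathcal O(n^{-8})$. By the same two lemmas, $\E D(\tilde\c)\le\varepsilon k$, where
\[
\varepsilon=\min\{1,\,C(x+k^{-1/4})\}.
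\]
Since $k(x+y)=\E(m-\nu)\gamma_{\hat\c_n}$ and $k^{-1/4}\le\varphi$, Lemma \ref{fluctuation} yields
\begin{equation}\label{fixedpoint}
\varepsilon+\varphi\lesssim x+y\lesssim\omega(\varepsilon)/\sqrt\beta .
\end{equation}
Write $\varepsilon=t\varphi$. In both dimensions $\omega(\varphi)/\sqrt\beta\asymp\varphi$ and $\omega(t\varphi)\lesssim(t^{1/4}+t^{1/2})\omega(\varphi)$. Thus $1+t\lesssim t^{1/4}+t^{1/2}$, which forces $t\asymp1$. In particular $\varepsilon<1$, and $x+k^{-1/4}\asymp\varphi$. As $k^{-1/4}/\varphi\le k^{-1/20}$, we get $x\asymp\varphi$. Finally, \eqref{fixedpoint} gives $y\lesssim\varphi$. This proves Theorem \ref{smooth}.

\section{Technical results}\label{Technical}

The notation is that of Section \ref{proofsmooth}.

\subsection{Proof of Lemma \ref{stability}}

The argument is a quantitative form of the proof of the hexagon theorem (compare \cite{FT01,Bourne14}). Cells have bounded diameter, so
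\[
\mathcal E(\c)=\theta\sum_iM(\tilde V_i)+\mathcal O(ka),\qquad\sum_i|\tilde V_i|=k+\mathcal O(ka).
\]
With $H(V)=M(V)-(1+2/d)G|V|+2G/d$, it follows that
\[
\mathcal E(\c)-\mathcal E_0=\theta\sum_iH(\tilde V_i)+\mathcal O(ka).
\]
Only $\mathcal O(ka)$ cells touch $\partial\Omega$, and $ka\le\sqrt k$. It therefore suffices to bound $\sum_iH(\tilde V_i)$ from below by a constant times the total defect of the other cells.

If $d=1$, this follows from
\[
H([-s,t])=\tfrac13(s-\tfrac12)^2(s+1)+\tfrac13(t-\tfrac12)^2(t+1),\qquad s,t\ge0 .
\]

Let $d=2$. A right triangle of area $A$, with an acute angle $\phi$ at the origin, has moment $A^2/\psi(\phi)$, where
\[
\psi(\phi)=\frac{3\sin2\phi}{2(2+\cos2\phi)},\qquad\psi''(\phi)=-\frac{12\sin2\phi\,(1-\cos2\phi)}{(2+\cos2\phi)^3}<0 .
\]
Hence a centered regular $p$-gon of area $A$ has moment $A^2/\Psi(p)$, with $\Psi(p)=2p\,\psi(\pi/p)$. The function $\Psi$ is increasing and strictly concave on $[3,\infty)$, and $G=1/\Psi(6)$.

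We use two classical facts (see \cite{FT72}). Among convex polygons with at most $p$ sides and given area, $M$ is minimized exactly by the centered regular $p$-gons. When a square is divided into convex polygons, their average number of sides is at most $6$.

For a convex polygon $V$ with $p$ sides, let $H^*(V)=H(V)+G^2\Psi'(6)(p-6)$. The second fact gives $\sum_iH^*(\tilde V_i)\le\sum_iH(\tilde V_i)$. The first, after minimizing over the area, gives
\[
H^*(V)\ge G^2\big(\Psi(6)+\Psi'(6)(p-6)-\Psi(p)\big).
\]
Thus $H^*\ge0$, and $H^*\gtrsim1$ if $p\ne6$.

Among polygons with at most six sides, $H$ vanishes only on ideal cells. The sets $\tilde V_i$ of interior cells lie between two fixed balls centered at $0$. By compactness, $H\gtrsim1$ on the hexagons among them that lie outside any fixed neighborhood of the ideal cells. Finally, cut a hexagon close to an ideal cell into twelve right triangles, by joining $0$ to its vertices and to its projections on the sides. If these have areas $A_l$ and angles $\phi_l$ at $0$, then
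\[
H(V)=\sum_l\frac{(A_l-G\psi(\phi_l))^2}{\psi(\phi_l)}+G^2\Big(12\,\psi(\pi/6)-\sum_l\psi(\phi_l)\Big).
\]
Since $\sum_l\phi_l=2\pi$ and $\psi''(\pi/6)<0$, we get $H(V)\gtrsim\sum_l[(\phi_l-\pi/6)^2+(A_l-1/12)^2]$. Up to a rotation, the vertices are smooth functions of the $A_l$ and $\phi_l$. Hence $H(\tilde V_i)\gtrsim D_i$ in this case too.

\subsection{Proof of Lemma \ref{gain}}

Divide $\Omega$ into congruent cubes $S$ of side $\asymp k^{1/(2d)}$. In each, take a lattice with cell volume $v_S=\max_Sv$, with regular hexagonal cells if $d=2$, and keep the points whose cells lie in $S$. The resulting codebook $\c^0$ has at most $\int_\Omega dx/v=k$ points, and $d_{\c^0}\lesssim1$. The functions $\bar f$ and $v$ vary by $\mathcal O(k^{-1/4})$ on $S$, and the kept cells cover all but a fraction $\mathcal O(k^{-1/4})$ of $S$. Therefore $\mathcal E(\c^0)\le\mathcal E_0+Ck^{3/4}$, which is the first claim.

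We now displace the points of $\c^0$ according to the sample, keeping $d_\c\lesssim1$. Replacing $\bar f$ with its average $f_S$ on each $S$ changes the source by $\mathcal O(k^{-1/4})$ in total variation. After coupling the two samples, this changes $\E\,\nu\gamma_\c$ by $\mathcal O(k^{3/4})=o(k\varphi)$ for any such codebook. So we may assume that $\bar f=f_S$ on $S$, and it suffices to lower $\E\,\nu\gamma_{\c^0}$ by $bk\varphi$. We use twice the inequality $\E|Y|\ge(\E Y^2)^{3/2}/(\E Y^4)^{1/2}$.

\emph{The line.} Let $L=2\lceil C_7\beta^{1/3}\rceil$. Inside the intervals $S$, choose $\asymp k/L$ non-overlapping blocks of $L$ consecutive gaps between code points. In one block, consider the tent-shaped displacement that vanishes at both ends and equals $v_S/4$ in the middle. It changes $\gamma_{\c^0}$ by a bounded function $h$ supported in the block, with $mh^2\asymp L$. A gap of length $s$ contributes $f_Ss^3/12$ to $\mathcal E$. The changes in the gaps are $\mathcal O(1/L)$ and sum to zero, so $0\le mh\lesssim1/L$.

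The centered variable $Y=(\nu-m)h$ has $\E Y^2\asymp L/\beta$ and $\E Y^4\lesssim(L/\beta)^2$. Make the displacement only if $\nu h<0$. The expected change is
\[
\E\min(0,\nu h)\le mh-\tfrac12\E|Y|\le C/L-b\sqrt{L/\beta}\le-1/L,
\]
if $C_7$ is large enough. Summing over blocks gives a gain $\gtrsim k/L^2\asymp k\beta^{-2/3}$.

\emph{The plane.} In each $S$, choose a parallelogram $Z$ of $q\times q$ lattice points in the middle half of $S$, with $q\asymp k^{1/4}$. Let $e_1$ be the first coordinate vector. Split the hexagon $V_z$ of $z\in Z$ into halves $V_z^\pm$, according to the sign of $\langle x-z,e_1\rangle$. Let $s_z$ be the sign of $\nu(V_z^+)-\nu(V_z^-)$, ties being broken by a fair coin.

Reflecting through $z$ the sample points that lie in $V_z$, and flipping its coin, preserves the joint law and flips $s_z$ alone. So the $s_z$ are independent uniform signs. Given the counts in the half-cells, the sample points are uniform in each of them. Hence the measure $\E(\nu\mid s)$ has density
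\[
f_S\big(1+\alpha s_z\sign\langle x-z,e_1\rangle\big)\ \text{ on }V_z,\qquad\alpha=\frac{\E|\nu(V_z^+)-\nu(V_z^-)|}{m(V_z)}\asymp\beta^{-1/2},
\]
and density $f_S$ on the rest of $S$.

Let $\c^u$ be obtained by moving each $z\in Z$ to $z+u_ze_1$, where $\|u\|_\infty$ is at most a small constant. Let $\mathsf L$ be the Laplacian of the $q\times q$ grid with zero boundary values, so that $\langle u,\mathsf Lu\rangle=\sum_{z\sim z'}(u_z-u_{z'})^2$. The displaced lattice triangles remain acute. On each of them the nearest code point is one of the vertices, so the integral of $\gamma_{\c^u}$ over it is a smooth function of its edge vectors. Expand these functions to second order. The linear terms sum to zero, because each $z$ is the centroid of $V_z$. Therefore
\[
\mathcal E(\c^u)-\mathcal E(\c^0)\le C\langle u,\mathsf Lu\rangle .
\]
Let $\bar u_z$ be the maximum of $|u|$ over $z$ and its six neighbors. On $V_z$, the function $\gamma_{\c^u}$ equals $\|x-z-u_ze_1\|^2$, except on a strip of width $\mathcal O(\bar u_z)$ along $\partial V_z$, where the two differ by $\mathcal O(\bar u_z)$. Thus
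\[
\int_{V_z}\big|\gamma_{\c^u}-\gamma_{\c^0}+2u_z\langle x-z,e_1\rangle\big|\,dx\lesssim\bar u_z^2 .
\]
When $u$ is a function of $s$, these estimates give
\[
\E\big(\nu(\gamma_{\c^u}-\gamma_{\c^0})\mid s\big)\le C\langle u,(\mathsf L+\alpha)u\rangle-b\alpha\langle u,s\rangle .
\]
Take $u=t\alpha(\mathsf L+\alpha)^{-1}s$, with $t$ a small constant. The maximum principle gives $\|u\|_\infty\le t$. The right-hand side has expectation $(Ct^2-bt)\alpha^2\tr(\mathsf L+\alpha)^{-1}$. The eigenvalues of $\mathsf L$ are of order $\|l\|^2/q^2$, for $l\in\{1,\dots,q\}^2$, and $\alpha\gtrsim q^{-2}$. Hence $\tr(\mathsf L+\alpha)^{-1}\gtrsim q^2\log(1/\alpha)$. The gain in $S$ is therefore $\gtrsim q^2\log\beta/\beta$. Summing over the $\asymp\sqrt k$ squares completes the proof.

\subsection{Proof of Lemma \ref{fluctuation}}

Let $Q$ be a dyadic subcube of $\Omega$, with center $x_Q$ and side $L\in[1,2k^{1/8}]$. Denote by $\lambda Q$ the concentric cube of side $\lambda L$. Fix a large constant $\lambda$ and a small constant $\delta$, as required below. A codebook $\c\in\CC$ is \emph{regular on $Q$} if $L<2$, or if
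\[
\sum_{c_i\in\lambda Q}D_i\le\delta L^{d-2}.
\]
We first parametrize regular codebooks, then bound the sampling noise on one cube, and finally decompose $\Omega$ into cubes on which $\tilde\c$ is regular.

\begin{lem}\label{chart}
There are a grid $Z=\{-q,\dots,q\}^d$ with $q\asymp L$, and a set of $\mathcal O(L^{3(d-1)})$ reference configurations $y^0\in(\R^d)^Z$, with the following property. For every $\c$ regular on $Q$, there are code points $(y_z)_{z\in Z}$ of $\c$, including all those whose cells meet $Q$, and a reference configuration $y^0$, such that $u=y-y^0$ satisfies
\begin{equation}\label{ellipsoid}
\sum_{z\sim z'}\|u_z-u_{z'}\|^2+L^{-2}\sum_z\|u_z\|^2\lesssim L^{d-2}.
\end{equation}
\end{lem}

\begin{proof}
If $L<2$, only $\mathcal O(1)$ cells meet $Q$. List their code points, with repetitions, and take $y^0_z=x_Q$.

Let $L\ge2$. A segment in $Q$ meets $\mathcal O(L)$ cells. Fix $q\asymp L$ larger than this bound. For $\lambda$ large, every code point whose cell comes within a bounded distance of $(\lambda/2)Q$ lies in $\lambda Q$, and so has defect at most $\delta<1$. In particular $(\lambda/2)Q\subset\Omega$. We also take $\lambda$ so large that any chain of $3q$ adjacent cells starting in $Q$ stays inside $(\lambda/4)Q$. Let $y_0$ be a code point nearest to $x_Q$.

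If $d=1$, let the $y_z$ be the consecutive code points around $y_0$, and let $y^0_z=x_Q+zv(x_Q)$. When $y_z=c_i$, we have $y_{z+1}-y_z=v(x_Q)+\mathcal O(\sqrt{D_i}+aL)$. The first sum in \eqref{ellipsoid} is thus $\mathcal O(1/L+a^2L^3)=\mathcal O(1/L)$. Since $|u_0|\lesssim1$, the Cauchy--Schwarz inequality gives $\|u\|_\infty\lesssim1$, and \eqref{ellipsoid} follows.

Let $d=2$. For $\delta$ small, the cells near $(\lambda/2)Q$ are hexagons with angles close to $2\pi/3$, so exactly three meet at each vertex. The neighbors of a code point $c_i$ are its mirror images in the sides of its cell. Hence $(\lambda/2)Q$ is covered by Delaunay triangles, six around each code point. The triangles around $c_i$ are within $\mathcal O(\sqrt{D_i}+aL)$ of being congruent to those of the triangular lattice $\Gamma$ with cell area $v(x_Q)$.

Identify $Z$ with the points of $\Gamma$ in a rhombus $U$ centered at $0$. Map one triangle at $0$ affinely onto one Delaunay triangle at $y_0$, preserving orientation and sending $0$ to $y_0$. Such a correspondence extends uniquely across each edge. It returns to itself around each vertex, because all degrees equal six. Since $U$ is simply connected, we obtain a piecewise affine map $\Phi:U\to(\lambda/2)Q$. The same construction in the other direction is defined on the convex set $(\lambda/2)Q$ and is a left inverse of $\Phi$. Hence the code points $y_z=\Phi(z)$ are distinct. A code point whose cell meets $Q$ is joined to $y_0$ by fewer than $q$ Delaunay edges. This path lifts to $U$, so that code point is one of the $y_z$.

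Theorem 3.1 in \cite{FJM02} states that, for a bounded Lipschitz domain $U\subset\R^2$ and $\Phi\in H^1(U;\R^2)$, there is a rotation $O$ such that
\[
\int_U\|\nabla\Phi-O\|^2\le C(U)\int_U\dist(\nabla\Phi,SO(2))^2,
\]
where $C(U)$ is invariant under dilations. Here $U$ has a fixed shape. As the $y_z$ are distinct, the right-hand side is $\mathcal O(\delta+a^2L^4)=\mathcal O(1)$. Let $\bar y$ be the mean of the $y_z$, and set $u_z=y_z-Oz-\bar y$. The first term in \eqref{ellipsoid} is $\mathcal O(1)$. So is the second, by the discrete Poincar\'e inequality, since $u$ has mean zero.

Finally, round the angle of $O$ to a multiple of $1/L$, and round $\bar y$ to a point of $\mathbb Z^2$. This changes $u_z$ by $\mathcal O(1)$ and $u_z-u_{z'}$ by $\mathcal O(1/L)$, so \eqref{ellipsoid} still holds. As $\|\bar y-x_Q\|\lesssim L$, there remain $\mathcal O(L^3)$ configurations $y_z^0=Oz+\bar y$.
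\end{proof}

Let $S_Q$ be the supremum of $|(\nu-m)(\gamma_\c\one_Q)|$ over the codebooks that are regular on $Q$, with $S_Q=0$ if there are none.

\begin{lem}\label{block}
One has $(\E S_Q^4)^{1/4}\lesssim\big(L^d\log^{d-1}(2L)/\beta\big)^{1/2}$.
\end{lem}

\begin{proof}
By symmetrization, it suffices to prove the bound for $\sup_\c|Y_\c|$, where
\[
Y_\c=\frac1\beta\sum_{i=1}^ng_i\,(\gamma_\c\one_Q)(X_i/a)
\]
and the $g_i$ are independent standard Gaussian variables. Unfaithful samples contribute $\mathcal O(k^4n^{-10})$ to the fourth moment, which is negligible. Fix a faithful sample. Then $Y_\c$ has variance $\mathcal O(L^d/\beta)$.

Let $\c$ and $\c'$ have the same reference configuration, with displacements $u$ and $u'$. If $x\in Q$ lies in the cell of $y_z$, then $d_{\c'}(x)\le d_\c(x)+\|u_z-u_z'\|$. Hence $(\gamma_{\c'}-\gamma_\c)_+(x)\lesssim\|u_z-u'_z\|$. Each cell has $\nu$-measure $\mathcal O(1)$. Exchanging the roles of $\c$ and $\c'$, we find that
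\[
\E_g(Y_\c-Y_{\c'})^2\lesssim\beta^{-1}\sum_z\|u_z-u'_z\|^2 .
\]
By the Sudakov--Fernique inequality, the expected supremum of $Y_\c$ over these codebooks is at most $C\beta^{-1/2}\,\E\sup_u\langle g',u\rangle$. Here $g'$ is a standard Gaussian vector and $u$ ranges over the ellipsoid \eqref{ellipsoid}. The graph Laplacian $\mathsf N$ of $Z$ has eigenvalues of order $\|l\|^2/L^2$, for $l\in\{0,\dots,2q\}^d$. Therefore
\[
\Big(\E\sup_u\langle g',u\rangle\Big)^2\lesssim L^{d-2}\tr(\mathsf N+L^{-2})^{-1}\lesssim L^d\sum_l\frac1{1+\|l\|^2}\lesssim L^d\log^{d-1}(2L).
\]
By Gaussian concentration, the suprema of $Y_\c$ and of $-Y_\c$ have sub-Gaussian deviations of order $\sqrt{L^d/\beta}$. A union bound over the $\mathcal O(L^{3(d-1)})$ reference configurations concludes the proof.
\end{proof}

We can now prove Lemma \ref{fluctuation}. Start from the dyadic cubes of side $L_0\in[\varepsilon^{-1/2},2\varepsilon^{-1/2})$. Split a cube into its $2^d$ children whenever $\tilde\c$ is not regular on it, and repeat. The procedure ends with a partition of $\Omega$ into cubes of side at least $1$, on each of which $\tilde\c$ is regular. Thus $|(\nu-m)\gamma_{\tilde\c}|$ is at most the sum of the $S_Q$ over this partition.

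Let $N_L$ be the number of its cubes of side $L$. For a given side, the cubes $\lambda Q$ have bounded overlap. Hence $\mathcal O(D(\tilde\c)L^{2-d})$ cubes of side $2L$ are split. Also $N_{L_0}\le kL_0^{-d}\le\varepsilon kL_0^{2-d}$. Consequently $\E N_L\lesssim\varepsilon kL^{2-d}$ for every $L\le L_0$. There are $kL^{-d}$ dyadic cubes of side $L$ in all. H\"older's inequality and Lemma \ref{block} give
\begin{align*}
\E|(\nu-m)\gamma_{\tilde\c}|&\le\sum_L(\E N_L)^{3/4}\Big(\sum_{Q\text{ of side }L}\E S_Q^4\Big)^{1/4}\\
&\lesssim\frac{k\,\varepsilon^{3/4}}{\sqrt\beta}\sum_LL^{(3-d)/2}\log^{(d-1)/2}(2L),
\end{align*}
where $L$ runs over the dyadic sides in $[1,L_0]$. The last sum is of the order of its term $L=L_0\asymp\varepsilon^{-1/2}$. The right-hand side is therefore $\mathcal O(k\,\omega(\varepsilon)/\sqrt\beta)$, as claimed.

\end{document}
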